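\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\End}{\mathsf{end}}
\newcommand{\err}{\mathsf{error}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\Bra}{\mathop{\&}\nolimits}
\newcommand{\Sel}{\bigoplus\nolimits}
\newcommand{\ms}[2]{#1\langle #2\rangle}
\newcommand{\Def}[2]{\mathsf{def}\ #1\ \mathsf{in}\ #2}
\newcommand{\qu}{\blacktriangleright}
\newcommand{\eq}{\mathsf{q}}
\newcommand{\has}{\triangleright}
\newcommand{\co}{\overline}
\newcommand{\les}{\leqslant_{\mathsf s}}
\newcommand{\lea}{\leqslant_{\mathsf a}}
\newcommand{\R}{\mathrel{\mathcal R}}
\newcommand{\cp}{\mathbf{P}}
\newcommand{\rn}[1]{\textnormal{[\textsc{#1}]}}

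\title{A Coinductive Proof of the Preciseness of\\ Subtyping in Session Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subtyping is precise if it relates exactly the types whose processes can be
safely substituted. Chen, Dezani-Ciancaglini, Scalas and Yoshida stated the
preciseness of synchronous and asynchronous subtyping for binary sessions with
delegation. Their completeness proof axiomatises non-subtyping and constructs an
erroneous run for each rule. We give a shorter proof, which has no negation
relation and follows processes for one communication at a time: safety,
quantified over well-typed processes, directly yields a subtyping simulation.
Soundness is proved without transitivity, which becomes a corollary. We also show
that asynchronous soundness is false as originally stated, because subsumption
under recursion can postpone an input forever. It holds after adding one premise
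to the rule for declarations and restoring a side condition of one error rule.
Completeness is proved both with and without these corrections.
\end{abstract}

\section{Introduction}

\paragraph{Subtyping for sessions.}
A session type prescribes the order of the messages on a channel. A subtyping
$T\leqslant S$ lets a process that follows $T$ be used where $S$ was promised.
Under synchronous communication the subtype may accept more labels and send
fewer~\cite{GH05}. When messages travel through queues it may also send
early~\cite{MYH09}. For instance ${!}l.{?}l'.\End$ can replace ${?}l'.{!}l.\End$,
since $l$ waits in a queue until the partner needs it. Chen et al.~\cite{CDSY}
asked whether these two subtypings are as large as safety permits.

\paragraph{Preciseness.}
Their criterion is adapted from Ligatti et al.~\cite{LBN17}. The judgement
$\vdash P\has\{a:T\}$ says that $P$ uses the channel $a$ according to $T$. For an
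evaluation context $C$, the judgement $\vdash C[a:S]\has\emptyset$ abbreviates
$X:\langle S\rangle\vdash C[\ms Xa]\has\emptyset$ with $X$ fresh.

\begin{definition}[Preciseness]\label{def:precise}
A \emph{witness against} $(T,S)$ consists of $C$ and $P$ with
\[
\vdash C[a:S]\has\emptyset,\qquad \vdash P\has\{a:T\},\qquad C[P]\to^*\err .
\]
A subtyping is \emph{sound} if there is no witness against any of its pairs,
\emph{complete} if there is a witness against every other pair, and
\emph{precise} if it is both.
\end{definition}

\paragraph{Two ways to prove completeness.}
The difficult result of~\cite{CDSY} is completeness for the asynchronous calculus.
Its proof describes non-subtyping by fourteen inductive rules and shows that they
give the complement of subtyping. For each rule it then drives two characteristic
processes to an error. This involves further inductions on contexts, the
replacement of the given types by subtypes, and the rearrangement of erroneous runs.

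We argue in the other direction. Two types and two queues form a \emph{safe
configuration} if no processes of those types can fail. Since this speaks of all
such processes, safety passes to the next configuration: it suffices to put one
prefix in front of an arbitrary process of the continuation type. We obtain four
local properties of safe configurations, and the subtyping rules can be read off
from them.

\paragraph{Soundness and unsoundness.}
The asynchronous type system of~\cite{CDSY} accepts a process that only sends at a
type that obliges it to receive (Example~\ref{ex:unsound}). Hence the soundness
half of their asynchronous theorem is false as printed. We repair it by a premise
on recursive declarations, leaving the subtyping unchanged. One error rule also
needs a side condition that~\cite{CDSY} explains in words but does not print.

\paragraph{Contributions.}
We prove synchronous preciseness and asynchronous completeness exactly as stated
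in~\cite{CDSY} (Theorems~\ref{thm:ssound}, \ref{thm:scomplete}
and~\ref{thm:acomplete}), and asynchronous soundness with the two corrections
(Theorem~\ref{thm:asound}). Our witnesses are valid in the corrected system as
well, so completeness does not exploit the defects. No lemma of~\cite{CDSY} is
assumed. We do not treat its extension to expressions and shared
channels~\cite[\S6]{CDSY}.

\paragraph{Outline.}
\S\ref{sec:sync} recalls the synchronous calculus, and \S\ref{sec:scomp} presents
the method there. \S\ref{sec:async} recalls the asynchronous calculus and discusses
its soundness. \S\ref{sec:acomp} contains the main proof. \S\ref{sec:related}
discusses related work and \S\ref{sec:conc} concludes. Appendix~\ref{app} proves
soundness for both calculi.

\section{Synchronous Session Calculus}\label{sec:sync}

The definitions in this section are those of~\cite[\S2]{CDSY}.

\subsection{Syntax and operational semantics}
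An identifier $u$ is a channel $a,b,c,d$ or a variable $x,y,z$. Processes and
evaluation contexts are
\begin{align*}
P ::={}& \nil \;\big|\; \textstyle\sum_{i\in I}u{?}l_i(x_i).P_i \;\big|\;
 u{!}\ms l{u'}.P \;\big|\; (P\mid P) \;\big|\; P\oplus P \;\big|\; (\nu ab)P\\
 &\big|\; \Def{X(\tilde x)=P}{P} \;\big|\; \ms X{\tilde u} \;\big|\; \err\\
C ::={}& [\,] \;\big|\; (C\mid P) \;\big|\; (\nu ab)C \;\big|\; \Def{X(\tilde x)=P}{C}.
\end{align*}
Index sets are finite and non-empty, and the labels of a sum are distinct. Calls
inside a declaration occur under a prefix. The restriction $(\nu ab)$ binds the two
ends of a session, in either order. Bound names are always chosen fresh.

Structural congruence $\equiv$ makes $\mid$ a commutative monoid with unit $\nil$,
and $\oplus$ commutative and associative. Restrictions and declarations commute
with each other and extend their scope over parallel components, without capture.
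They can be erased when their scope is $\nil$. Reduction is closed under evaluation
contexts and $\equiv$, and its axioms are
\[
\begin{array}{ll}
\rn{r-com}&(\nu ab)\big(a{!}\ms{l_j}c.P\mid\sum_i b{?}l_i(x_i).Q_i\big)
 \to(\nu ab)(P\mid Q_j\{c/x_j\})\\
\rn{r-def}&\Def{X(\tilde x)=P}{(\ms X{\tilde a}\mid Q)}\to
 \Def{X(\tilde x)=P}{(P\{\tilde a/\tilde x\}\mid Q)}\\
\rn{r-choice}&P\oplus Q\to P.
\end{array}
\]
In addition, $C[\err]$ and the following processes reduce to $\err$:
\[
\begin{array}{lll}
\rn{mism}&(\nu ab)\big(a{!}\ms lc.P\mid\sum_i b{?}l_i(x_i).Q_i\big)
 &\text{if }l\neq l_i\text{ for all }i\\
\rn{out-out}&(\nu ab)\big(a{!}\ms lc.P\mid b{!}\ms{l'}{c'}.Q\big)\\
\rn{in-in}&(\nu ab)\big(\sum_i a{?}l_i(x_i).P_i\mid\sum_j b{?}l'_j(y_j).Q_j\big)\\
\rn{new}&(\nu ab)P&\text{if }a\in\mathsf{sc}(P)\text{ and $b$ is not free in }P.
\end{array}
\]
Here $\mathsf{sc}(P)$ is the set of free channels on which $P$ has an input or
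output prefix outside its declarations. A process is \emph{safe} if it cannot reach
$\err$. Since $C[\err]\to\err$, we have in both calculi:
\begin{equation}\label{eq:sub}
\text{if $M$ is safe and $M\to C[N]$, then $N$ is safe.}
\end{equation}

\subsection{Typing synchronous processes}
Types are \emph{branchings}, \emph{selections}, recursive types and $\End$:
\[
T,S,U,V ::= \Bra_{i\in I}{?}l_i(V_i).T_i \;\big|\;
\Sel_{i\in I}{!}\ms{l_i}{V_i}.T_i \;\big|\; t \;\big|\; \mu t.T \;\big|\; \End .
\]
Recursion is contractive, the \emph{carried types} $V_i$ are closed, and closed
types with the same infinite unfolding are equal. We write $m$ for a \emph{message
type} $\ms lV$. The dual $\co T$ exchanges branchings and selections and keeps the
carried types. The subtyping rules are \rn{sub-end}, with conclusion
$\End\leqslant\End$, and
\[
\begin{array}{c}
\rn{sub-bra}\;\dfrac{\forall i\in I:\ V_i\leqslant V_i'\quad T_i\leqslant S_i}
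{\Bra_{i\in I\cup J}{?}l_i(V_i).T_i\leqslant\Bra_{i\in I}{?}l_i(V'_i).S_i}\\[4ex]
\rn{sub-sel}\;\dfrac{\forall i\in I:\ V'_i\leqslant V_i\quad T_i\leqslant S_i}
{\Sel_{i\in I}{!}\ms{l_i}{V_i}.T_i\leqslant\Sel_{i\in I\cup J}{!}\ms{l_i}{V'_i}.S_i}.
\end{array}
\]
A relation is a \emph{simulation} if each of its pairs is the conclusion of a rule
whose premises lie in the relation. The synchronous subtyping $\les$ is the largest
simulation. It contains the identity.

Table~\ref{tab:typing} lists the typing rules. An environment $\Delta$ maps
identifiers to types, and a comma denotes disjoint union. We put $\Delta(u)=\End$
when $u$ has no entry, and compare environments pointwise.

\begin{table}[ht]
\small
\[
\begin{array}{c}
\rn{t-idle}\;\Gamma\vdash\nil\has\emptyset\qquad
\rn{t-var}\;\Gamma,X:\langle\tilde T\rangle\vdash\ms X{\tilde u}\has\{\tilde u:\tilde T\}\qquad
\rn{t-sub}\;\dfrac{\Gamma\vdash P\has\Delta\quad\Delta\leqslant\Delta'}{\Gamma\vdash P\has\Delta'}
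\\[3.5ex]
\rn{t-input}\;\dfrac{\forall i:\ \Gamma\vdash P_i\has\Delta,u:T_i,x_i:V_i}
{\Gamma\vdash\sum_i u{?}l_i(x_i).P_i\has\Delta,u:\Bra_i{?}l_i(V_i).T_i}
\\[3.5ex]
\rn{t-output}\;\dfrac{\Gamma\vdash P\has\Delta,u:T}
{\Gamma\vdash u{!}\ms l{u'}.P\has\Delta,u:{!}\ms lV.T,u':V}\qquad
\rn{t-new}\;\dfrac{\Gamma\vdash P\has\Delta,a:T,b:\co T}{\Gamma\vdash(\nu ab)P\has\Delta}
\\[3.5ex]
\rn{t-par}\;\dfrac{\Gamma\vdash P\has\Delta_1\quad\Gamma\vdash Q\has\Delta_2}
{\Gamma\vdash P\mid Q\has\Delta_1,\Delta_2}\qquad
\rn{t-choice}\;\dfrac{\Gamma\vdash P\has\Delta\quad\Gamma\vdash Q\has\Delta}
{\Gamma\vdash P\oplus Q\has\Delta}
\\[3.5ex]
\rn{t-def}\;\dfrac{\Gamma,X:\langle\tilde T\rangle\vdash P\has\{\tilde x:\tilde T\}\quad
\Gamma,X:\langle\tilde T\rangle\vdash Q\has\Delta}
{\Gamma\vdash\Def{X(\tilde x)=P}{Q}\has\Delta}
\end{array}
\]
\caption{Typing rules. The synchronous system uses $\les$ in \rn{t-sub}.}\label{tab:typing}
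\end{table}

\subsection{Soundness of synchronous subtyping}

\begin{theorem}\label{thm:ssound}
The subtyping $\les$ is sound for the synchronous calculus.
\end{theorem}

\noindent The proof is in Appendix~\ref{app}.

\section{Completeness for Synchronous Subtyping}\label{sec:scomp}

Both completeness proofs have the same plan.
\begin{itemize}
\item \textbf{[Step 1]} Every type is inhabited, and an inhabitant can be extended by a prefix.
\item \textbf{[Step 2]} Safety, quantified over all inhabitants, is preserved by one communication.
\item \textbf{[Step 3]} The resulting relation on types is a simulation.
\end{itemize}

\paragraph{Inhabitants.}
A process $P$ \emph{inhabits $T$ at $u$} if $\vdash P\has\{u:T\}$ and no identifier
other than $u$ is free in $P$. The choice of $u$ is immaterial, by renaming. The
typing rules give two constructions.
\begin{itemize}
\item[(I)] Let $T=\Bra_i{?}l_i(V_i).T_i$. If each $P_i$ inhabits $T_i$ at $u$ and
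each $R_i$ inhabits $V_i$ at $x_i$, then $\sum_i u{?}l_i(x_i).(P_i\mid R_i)$
inhabits $T$ at $u$.
\item[(O)] Let $T$ be a selection with a branch ${!}\ms lV.T'$. If $P$ inhabits $T'$
at $u$ and $R$ inhabits $\co V$ at $d$, then
$(\nu cd)\big(u{!}\ms lc.(P\mid R)\big)$ inhabits $T$ at $u$.
\end{itemize}
In (O), rules \rn{t-par}, \rn{t-output} and \rn{t-new} give the type
${!}\ms lV.T'$, and \rn{t-sub} with \rn{sub-sel} raises it to $T$.

\begin{lemma}\label{lem:inh}
Every type has an inhabitant.
\end{lemma}
\begin{proof}
We use a one-branch variant of the characteristic processes of~\cite{CDSY}. Write
the type as a term in which the body of each $\mu$ is a branching or a selection.
By recursion on the size of terms, put
\[
\cp(u,\End)=\nil,\qquad\cp(u,t)=\ms{X_t}u,\qquad
\cp(u,\mu t.T)=\Def{X_t(x)=\cp(x,T)}{\ms{X_t}u}.
\]
For a branching use (I) with $P_i=\cp(u,T_i)$ and $R_i=\cp(x_i,V_i)$. For a selection
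choose one branch and use (O) with $P=\cp(u,T')$ and $R=\cp(d,\co V)$. All calls in
declarations lie under prefixes. Read each open subterm as the closed type obtained
by unfolding the enclosing binders, and give $X_t$ the type denoted by $t$. Then
$\cp(u,T)\has\{u:T\}$ follows by induction, using \rn{t-def} for $\mu$ and the
derivations behind (I) and (O) for prefixes.
\end{proof}

\paragraph{Safe pairs.}
Call $(T,U)$ \emph{safe} if $(\nu ab)(P\mid Q)$ is safe whenever $P$ inhabits $T$ at
$a$ and $Q$ inhabits $U$ at $b$. This is symmetric in $T$ and $U$. In this section
$T\lhd S$ means that $(T,\co S)$ is safe.

\begin{lemma}\label{lem:slocal}
In a safe pair, either both types are $\End$, or one is a selection and the other a
branching. In the second case, for each branch ${!}\ms lV.T'$ of the selection, the
branching has a branch ${?}l(V').U'$ such that $(T',U')$ is safe and $V'\lhd V$.
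\end{lemma}
\begin{proof}
Inhabit $\End$ by $\nil$, and the other types by (I) and (O) with arbitrary
components, which exist by Lemma~\ref{lem:inh}. If exactly one type is $\End$, rule
\rn{new} applies. Two selections trigger \rn{out-out}, two branchings trigger
\rn{in-in}, and a missing label triggers \rn{mism}. In the remaining case $l=l_j$
for some $j$, and \rn{r-com} gives
\[
(\nu ab)(P\mid P_j)\;\mid\;(\nu cd)(R_j\{c/x_j\}\mid R).
\]
These four processes are arbitrary inhabitants of $T'$, $U'$, $V'$ and $\co V$, so
\eqref{eq:sub} concludes the proof.
\end{proof}

\begin{theorem}[Completeness for synchronous subtyping]\label{thm:scomplete}
The subtyping $\les$ is complete for the synchronous calculus.
\end{theorem}
\begin{proof}
Let $T\lhd S$. Lemma~\ref{lem:slocal}, applied to $(T,\co S)$, gives the premises of
\rn{sub-end}, \rn{sub-bra} or \rn{sub-sel}, according to the shape of $T$. So $\lhd$
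is a simulation. Hence, if $T\not\les S$, some inhabitants $P$ of $T$ and $Q$ of
$\co S$ make $(\nu ab)(P\mid Q)$ unsafe. Take $C=(\nu ab)([\,]\mid Q)$.
\end{proof}

\section{Asynchronous Session Calculus}\label{sec:async}

We follow~\cite[\S4]{CDSY} and point out the two corrections where they occur.

\subsection{Syntax and operational semantics}
A new process $ab\qu h$ holds the messages sent on $a$ and not yet read on $b$. Here
$h$ is a finite word of messages $\ms lc$, and $\epsilon$ is the empty word. We write
$\eq(a,b)$ for $ab\qu\epsilon\mid ba\qu\epsilon$ and add the axiom
$(\nu ab)\eq(a,b)\equiv\nil$. Rule \rn{r-com} is replaced by
\[
\begin{array}{ll}
\rn{r-send}&ab\qu h\mid a{!}\ms lc.P\;\to\;ab\qu h\cdot\ms lc\mid P\\
\rn{r-receive}&ab\qu\ms{l_j}c\cdot h\mid\sum_i b{?}l_i(x_i).P_i\;\to\;ab\qu h\mid P_j\{c/x_j\}.
\end{array}
\]

\subsection{Errors in asynchronous processes}
The set $\varphi(P)$ contains the free identifiers that $P$ may read from or hand
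over. It is the least solution of
\[
\begin{array}{ll}
\varphi\big(\sum_i u{?}l_i(x_i).P_i\big)=\{u\}\cup\bigcup_i\big(\varphi(P_i)\setminus\{x_i\}\big)
&\varphi(u{!}\ms l{u'}.P)=\{u'\}\cup\varphi(P)\\
\varphi(ab\qu\ms{l_1}{c_1}\cdots\ms{l_n}{c_n})=\{c_1,\dots,c_n\}
&\varphi((\nu ab)P)=\varphi(P)\setminus\{a,b\}\\
\varphi(P\mid Q)=\varphi(P\oplus Q)=\varphi(P)\cup\varphi(Q)
&\varphi(\nil)=\varphi(\err)=\emptyset\\
\varphi(\Def{X(\tilde x)=P}{Q})=\varphi(Q)
&\varphi(\ms X{\tilde u})=\varphi(P\{\tilde u/\tilde x\}),
\end{array}
\]
where, in the last equation, $X(\tilde x)=P$ is the declaration in scope. The
recursive procedure of~\cite{CDSY} computes this set whenever it terminates. The
four synchronous error rules are replaced by
\[
\begin{array}{ll}
\rn{a-mism}&ab\qu\ms lc\cdot h\mid\sum_i b{?}l_i(x_i).P_i\to\err
 \quad\text{if }l\ne l_i\text{ for all }i\\
\rn{a-in-in}&(\nu ab)\big(\sum_i a{?}l_i(x_i).P_i\mid\sum_j b{?}l'_j(y_j).Q_j\mid\eq(a,b)\big)\to\err\\
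\rn{a-in}&(\nu ab)\big(\sum_i a{?}l_i(x_i).P_i\mid ba\qu\epsilon\mid ab\qu h\big)\to\err\\
&\quad\text{if $b$ is free neither in the $P_i$ nor in $h$}\\
\rn{a-orphan}&(\nu ab)(P\mid ba\qu h)\to\err\\
&\quad\text{if $h\ne\epsilon$, $a\notin\varphi(P)$ and $P$ has no free process variable.}
\end{array}
\]
The side condition of \rn{a-in} is the first correction. It appears in the prose
of~\cite[\S4.2]{CDSY} but not in the rule. Without it, the well-typed process
$(\nu ab)(a{?}l(x).b{!}\ms lx.\nil\mid\eq(a,b))$ would reduce to $\err$.

\subsection{Asynchronous subtyping}
The predicate $\&\in T$ is defined inductively: $T$ is a branching, or $T$ is a
selection and $\&\in T_i$ holds for all its continuations $T_i$. Asynchronous
contexts are the finite terms $\mathcal A::=[\,]^n\mid\Bra_i{?}l_i(V_i).\mathcal A_i$.
The subtyping $\lea$ is the largest simulation for the three synchronous rules
together with
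\[
\rn{sub-perm}\;
\dfrac{\mathcal A\text{ is not a hole}\qquad\forall i\in I,\ n\in N:\quad
V_i^n\leqslant V_i\quad T_i\leqslant\mathcal A[S_i^n]^{n\in N}\quad\&\in T_i}
{\Sel_{i\in I}{!}\ms{l_i}{V_i}.T_i\leqslant
\mathcal A\big[\Sel_{i\in I\cup J_n}{!}\ms{l_i}{V_i^n}.S_i^n\big]^{n\in N}}.
\]

We can state this rule without contexts, using the remainder that~\cite{CDSY} uses
to type queues. Given a relation $\mathcal R$ on types, the \emph{remainder} $T-m$
\emph{over} $\mathcal R$ is the partial operation defined inductively by
\[
\big(\Bra_i{?}l_i(V_i).T_i\big)-\ms{l_j}V=T_j\ \text{ if }V_j\R V,\qquad
\big(\Sel_i{!}m_i.T_i\big)-m=\Sel_i{!}m_i.(T_i-m).
\]
The relation affects only whether the result is defined, and enlarging it preserves
definedness. For words $\sigma,\tau$ of message types we iterate: $T-\epsilon=T$ and
$T-m\cdot\sigma=(T-m)-\sigma$. The second equation above then holds for words too.
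If $T-\sigma$ is defined and $\sigma\neq\epsilon$, then $\&\in T$. Dually, put
$S/m=\co{\co S-m}$.

\begin{lemma}\label{lem:out}
Let $T=\Sel_i{!}m_i.T_i$. The pair $(T,S)$ follows by \rn{sub-sel} or \rn{sub-perm}
from premises in $\mathcal R$ if and only if
\begin{itemize}
\item for all $i$, the type $S/m_i$ is defined over $\mathcal R$ and $T_i\R S/m_i$; and
\item $\&\in T$ if $S$ is a branching.
\end{itemize}
\end{lemma}
\begin{proof}
By its definition, $S/\ms lV$ exists exactly when $S=\mathcal A[S_n]^{n\in N}$ and
each $S_n$ is a selection with a branch ${!}\ms l{V^n}.S_n'$ such that $V^n\R V$. Its
value is then $\mathcal A[S'_n]^{n\in N}$. The context $\mathcal A$ depends only on
$S$. If it is a hole we get \rn{sub-sel}, and otherwise \rn{sub-perm}.
\end{proof}

\subsection{Typing asynchronous processes}
Environments now also have queue entries $ab:\tau$, which \rn{t-sub} leaves
unchanged. Subsumption uses $\lea$, and remainders are over $\lea$. Rule \rn{t-new}
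is replaced by
\[
\rn{t-new-async}\;\dfrac{\Gamma\vdash P\has\Delta,a:T,b:U,ba:\sigma,ab:\tau\qquad
T-\sigma=\co{U-\tau}}{\Gamma\vdash(\nu ab)P\has\Delta},
\]
and queues are typed by
\[
\Gamma\vdash ab\qu\epsilon\has\{ab:\epsilon\}\qquad\qquad
\dfrac{\Gamma\vdash ab\qu h\has\Delta,ab:\tau}
{\Gamma\vdash ab\qu h\cdot\ms lc\has\Delta,c:V,ab:\tau\cdot\ms lV}.
\]

\subsection{Soundness of asynchronous subtyping}
With these rules, even the pairs $S\lea S$ can have witnesses against them.

\begin{example}\label{ex:unsound}
Let all carried types be $\End$, and let $S=\mu t.{?}l'.{!}l.t$. The three pairs
$({!}l.S,\,S)$, $(S,\,{?}l'.S)$ and $(\End,\End)$ form a simulation, by
\rn{sub-perm}, \rn{sub-bra} and \rn{sub-end} respectively. So ${!}l.S\lea S$. Consider
\begin{align*}
P&=\Def{X(x)=(\nu cd)\big(x{!}\ms lc.\ms Xx\mid\eq(c,d)\big)}{\ms Xa},\\
Q&=\Def{Y(y)=(\nu cd)\big(y{!}\ms{l'}c.y{?}l(z).\ms Yy\mid\eq(c,d)\big)}{\ms Yb}.
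\end{align*}
Assuming $X:\langle S\rangle$, the body of $X$ has type $x:{!}l.S$, and hence $x:S$ by
\rn{t-sub}. Thus $\vdash P\has\{a:S\}$, although $a\notin\varphi(P)$. Also
$\vdash Q\has\{b:\co S\}$. In $(\nu ab)(P\mid Q\mid\eq(a,b))$, rule \rn{a-orphan}
applies as soon as $Q$ has sent its first message.
\end{example}

Each subsumption delays the input by one step, and recursion repeats the delay
forever. The second correction excludes this.

\begin{definition}
A typing derivation is \emph{receptive} if each of its instances of \rn{t-def}, with
declaration $X(\tilde x)=P$ and parameter types $\tilde T$, satisfies
\[
\&\in T_i\quad\text{implies}\quad x_i\in\varphi(P),\qquad\text{for all }i.
\]
\end{definition}

\noindent This condition concerns declarations only, and a finite fixed-point
computation checks it.

\begin{theorem}\label{thm:asound}
Let $T\lea S$, $\vdash C[a:S]\has\emptyset$ and $\vdash P\has\{a:T\}$. If the two
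derivations are receptive, then $C[P]$ is safe. For arbitrary derivations, the first
error rule used in a run of $C[P]$ can only be \rn{a-orphan}.
\end{theorem}

\noindent The proof is in Appendix~\ref{app}. The next section does not depend on it,
except for Corollary~\ref{cor:precise}.

\section{Completeness for Asynchronous Subtyping}\label{sec:acomp}

\paragraph{Inhabitants.}
Now $P$ \emph{inhabits $T$ at $u$} if no identifier other than $u$ is free in $P$, all
queues in $P$ are empty, and $\vdash P\has\{u:T\}$ has a receptive derivation that
uses only $\les$ in \rn{t-sub}. Construction (I) is unchanged. Construction (O) also
creates the two queues:
\[
(\nu cd)\big(u{!}\ms lc.(P\mid R)\mid\eq(c,d)\big).
\]

\begin{lemma}\label{lem:ainh}
Every type $T$ has an inhabitant $P$ at $u$ such that $u\in\varphi(P)$ if and only if
$\&\in T$.
\end{lemma}
\begin{proof}
Build $\cp(u,T)$ as in Lemma~\ref{lem:inh}. At each selection, choose a branch whose
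continuation fails $\&\in{}$ whenever there is one. The process never sends $u$, so
$u\in\varphi(\cp(u,T))$ exactly when the chosen branches lead from $T$ to a
branching. If $\&\in T$, every choice leads to one. If $\&\in T$ fails, it keeps
failing along the chosen branches, so no branching is met. The same equivalence
holds for the body of each declaration, and so the derivation is receptive.
\end{proof}

\paragraph{Safe configurations.}
A \emph{configuration} $(T,\sigma;U,\tau)$ consists of two types, each followed by the
word of message types waiting to be read on its side.

\begin{definition}
A \emph{realisation} of $(T,\sigma;U,\tau)$ is a process, taken up to $\equiv$, of the form
\[
E\big[(\nu ab)(P\mid Q\mid ba\qu h\mid ab\qu k)\big].
\]
Here $P$ inhabits $T$ at $a$, and $Q$ inhabits $U$ at $b$. The queues $h$ and $k$ arise
from $\sigma$ and $\tau$ by replacing each $\ms lV$ with $\ms lc$, for its own fresh
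$c$. For each of these messages, $E$ has one layer
$(\nu cd)([\,]\mid R\mid\eq(c,d))$, where $R$ inhabits $\co V$ at $d$.

A configuration is \emph{safe} if all its realisations are safe. In this section
$T\lhd S$ means that $(T,\epsilon;\co S,\epsilon)$ is safe.
\end{definition}

Every configuration has a realisation, by Lemma~\ref{lem:ainh}. Safety is invariant
under exchanging the two sides, so the next two lemmas apply to either side.

\begin{lemma}\label{lem:local}
Let $(T,\sigma;U,\tau)$ be safe.
\begin{enumerate}
\item If $T$ is a selection with a branch ${!}m.T'$, then $(T',\sigma;U,\tau\cdot m)$ is safe.
\item If $T$ is a branching and $\sigma=\ms lV\cdot\sigma'$, then $T$ has a branch
${?}l(V').T'$ such that $V'\lhd V$ and $(T',\sigma';U,\tau)$ is safe.
\item If $\sigma\ne\epsilon$, then $\&\in T$.
\item If $\sigma=\tau=\epsilon$ and neither $T$ nor $U$ is a selection, then $T=U=\End$.
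\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take any realisation $N$ of $(T',\sigma;U,\tau\cdot m)$. Let $P$ be its inhabitant
of $T'$, and let $R$ be the process in the layer of $m$. Remove that message and its
layer, and replace $P$ by the process (O) built from $P$ and $R$. The result realises
$(T,\sigma;U,\tau)$ and reduces to $N$ by \rn{r-send}. So $N$ is safe.

(2) Take any realisation whose inhabitant of $T$ has the form (I). If $T$ has no
label $l$, rule \rn{a-mism} applies. So $l=l_j$ for some $j$; put $V'=V_j$ and
$T'=T_j$. Let $\ms lc\cdot h'$ be the queue for $\sigma$, let $R$ be the process in the
layer of $c$, and let $E'$ consist of the other layers. Rule \rn{r-receive} gives
\[
E'\big[(\nu ab)(P_j\mid Q\mid ba\qu h'\mid ab\qu k)\big]\;\mid\;
(\nu cd)\big(R_j\{c/x_j\}\mid R\mid\eq(c,d)\big).
\]
The two components are arbitrary realisations of $(T',\sigma';U,\tau)$ and
$(V',\epsilon;\co V,\epsilon)$. Both are safe by~\eqref{eq:sub}.

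(3) Otherwise Lemma~\ref{lem:ainh} gives an inhabitant $P$ of $T$ with
$a\notin\varphi(P)$. Then $a\notin\varphi(P\mid Q\mid ab\qu k)$, and \rn{a-orphan} applies.

(4) Otherwise one of the types, say $T$, is a branching. Inhabit it by (I). If $U$ is
a branching, inhabit it by (I) too, and \rn{a-in-in} applies. If $U=\End$, inhabit it
by $\nil$, and \rn{a-in} applies.
\end{proof}

From here on only types are involved. The numbers (1)--(4) refer to
Lemma~\ref{lem:local}.

\begin{lemma}\label{lem:defined}
If $(T,\sigma;U,\tau)$ is safe, then $T-\sigma$ is defined over $\lhd$.
\end{lemma}
\begin{proof}
If $\sigma\ne\epsilon$, then $\&\in T$ by (3). Use induction on the length of $\sigma$,
and within it on the derivation of $\&\in T$, for all $U$ and $\tau$. If $T$ is a
branching, (2) consumes the first message and the outer hypothesis applies. If
$T=\Sel_i{!}m_i.T_i$, then (1) and the inner hypothesis show that every $T_i-\sigma$ is
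defined.
\end{proof}

\begin{theorem}[Completeness for asynchronous subtyping]\label{thm:acomplete}
If $T\not\lea S$, there is a witness against $(T,S)$. Its derivations can be chosen
receptive and with $\les$ as the only subtyping.
\end{theorem}
\begin{proof}
With remainders over $\lhd$, which exist by Lemma~\ref{lem:defined}, put
\[
\mathcal R=\big\{\,(T,\ \co{U-\tau})\ \big|\ (T,\epsilon;U,\tau)\text{ is safe}\,\big\}.
\]
Taking $\tau=\epsilon$ shows that $\mathcal R$ contains $\lhd$. We prove that
$\mathcal R$ is a simulation.

Let $T\R S$, and choose $U$ and $\tau$ as in the definition with $\tau$ shortest. Then
\emph{$\tau$ is empty or $U$ is a selection}. Indeed, if $\tau\neq\epsilon$, then
$U\ne\End$ by (3), and if $U$ were a branching, (2) would shorten $\tau$ without
changing $U-\tau$. Thus $U$ and $\co S=U-\tau$ have the same outermost constructor.
In particular, if $S$ is a branching, then
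\[
U=\Sel_j{!}\ms{l_j}{V_j}.U_j\qquad\text{and}\qquad
S=\Bra_j{?}l_j(V_j).\co{U_j-\tau},
\]
and (1) and (3) give:
\begin{equation}\label{eq:star}
(T,\ms{l_j}{V_j};U_j,\tau)\text{ is safe for every }j,\qquad\text{and}\qquad\&\in T.
\end{equation}

\emph{Case $T=\Sel_i{!}m_i.T_i$.} By (1), each $(T_i,\epsilon;U,\tau\cdot m_i)$ is safe.
By Lemma~\ref{lem:defined}, the type $\co{U-\tau\cdot m_i}=S/m_i$ is defined over
$\lhd$, and hence over $\mathcal R$. So $T_i\R S/m_i$. If $S$ is a branching, then
$\&\in T$ by~\eqref{eq:star}. Lemma~\ref{lem:out} applies.

\emph{Case $T$ is not a selection and $S$ is a branching.} Since $\&\in T$, the type
$T$ is a branching. Apply (2) to~\eqref{eq:star}. For each $j$ it gives a branch
${?}l_j(V'_j).T_j$ of $T$ with $V'_j\lhd V_j$ and $T_j\R\co{U_j-\tau}$. These are the
premises of \rn{sub-bra}.

\emph{Remaining case.} Neither $T$ nor $U$ is a selection, so $\tau=\epsilon$. By (4),
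$T=S=\End$.

\smallskip
Hence ${\lhd}\subseteq\mathcal R\subseteq{\lea}$. If $T\not\lea S$, some realisation
$(\nu ab)(P\mid Q\mid\eq(a,b))$ of $(T,\epsilon;\co S,\epsilon)$ is therefore unsafe.
The process $P$ and the context $C=(\nu ab)([\,]\mid Q\mid\eq(a,b))$ form the witness.
\end{proof}

The witness is typable in the original system, and its erroneous run remains a run
if the side condition of \rn{a-in} is dropped. So Theorem~\ref{thm:acomplete}
includes the completeness theorem of~\cite[\S5]{CDSY} as printed. Since the witness
uses only $\les$, it also shows that every sound subtyping extending $\les$ is
contained in $\lea$.

\begin{corollary}\label{cor:precise}
For receptive derivations, $\lea$ is precise. Moreover, $T\lea S$ holds if and only
if every process typable with $\{a:T\}$ is typable with $\{a:S\}$. In particular,
$\lea$ is transitive.
\end{corollary}
\begin{proof}
Preciseness is Theorems~\ref{thm:asound} and~\ref{thm:acomplete}. The ``only if''
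direction is \rn{t-sub}. Conversely, under the stated inclusion a witness against
$(T,S)$ would be a witness against $(S,S)$. There is none, by soundness, so
$T\lea S$ by completeness.
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{Preciseness.}
The calculi, the subtypings, the remainder and the characteristic processes all come
from~\cite{CDSY}. So does the observation that exposing an orphan message may require
a process that avoids some branches. Here these processes serve only to inhabit types,
and their runs are never analysed. Ghilezan et al.~\cite{GPPSY21} extend the method of
negation rules to multiparty sessions without delegation. Ekici and
Yoshida~\cite{EY24} mechanise that subtyping and its negation.

\paragraph{Semantic characterisations.}
Showing that a semantic preorder obeys coinductive rules, by building a test from a
test for the continuation, is a standard technique of testing theory~\cite{DH84}.
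Bernardi and Hennessy~\cite{BH16} give a contract model of synchronous higher-order
subtyping. Scalas and Yoshida~\cite{SY19} treat safety as an invariant of typing
environments, much like Lemma~\ref{lem:local}.

Three works on asynchronous types are closest to \S\ref{sec:acomp}. Lange and
Yoshida~\cite{LY17} relate $\lea$ to a compatibility relation, and that relation to
the safety of a class of communicating automata. Padovani and Zavattaro~\cite{PZ25}
use the testing technique to characterise a fair asynchronous subtyping. Bravetti,
Padovani and Zavattaro~\cite{BPZ25} connect configurations with queues to queue-free
types by taking remainders, as our relation $\mathcal R$ does, and they prove a
version of Lemma~\ref{lem:types}(1). The transitions under prefixes
of~\cite{PZ25,BPZ25}, and those of McDermott and Yoshida~\cite{MY26}, correspond to
the operations in Lemma~\ref{lem:out}. We claim none of these ideas as new.

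In~\cite{LY17,PZ25,BPZ25} the tests are automata or types. Reaching
Definition~\ref{def:precise} by that route also requires translating their failures
into runs of processes. Quantifying over inhabitants removes this intermediate
semantics, and it handles delegation in the same step (Lemma~\ref{lem:local}(2)).

\paragraph{Subsumption and recursion.}
Ciccone and Padovani~\cite{CP22} observed that a liveness-preserving subtyping can
lose its guarantee when it is applied infinitely often. Example~\ref{ex:unsound} is
an instance of this phenomenon. We do not know of an earlier report of it for the
system of~\cite{CDSY}.

\section{Conclusion}\label{sec:conc}
Completeness of asynchronous subtyping rests on the existence of inhabitants, four
local properties of safe configurations, and one coinduction. Soundness needs a check
on recursive declarations, because subtyping preserves the obligation to read through
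any finite number of subsumptions but not through infinitely many. It would be
interesting to see whether safe configurations also shorten the multiparty proof,
where messages from different senders can be reordered.

\appendix
\section{Proofs of Sections~\ref{sec:sync} and~\ref{sec:async}}\label{app}

Let $\leqslant$ be the subtyping of the calculus at hand, and let $\preceq$ be its
transitive closure. All remainders are now over $\preceq$. Chaining the rules gives
three facts about $T\preceq S$. First, $T=\End$ if and only if $S=\End$. Second, if $T$
is a branching, so is $S$, and the premises of \rn{sub-bra} hold for $\preceq$. Third,
in the synchronous case the same is true of selections and \rn{sub-sel}.

\begin{lemma}\label{lem:types}
In the asynchronous case:
\begin{enumerate}
\item If $T/m$ and $T-\sigma$ are defined, then $(T/m)-\sigma$ and $(T-\sigma)/m$ are
defined and equal.
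\item If $T\preceq S$ and $T/m$ is defined, then $S/m$ is defined and $T/m\preceq S/m$.
\item If $T\preceq S$ and $\&\in S$, then $\&\in T$.
\item If $T\preceq S$ and $S-\sigma$ is defined, then $T-\sigma$ is defined.
\item If $T-\sigma$ is defined and $\ms lV$ occurs in $\sigma$, then $V\not\preceq T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By iteration, we may take $\sigma$ to be one message $m'$. If $T$ is a selection,
both sides are $T_j-m'$, where $j$ is the branch named by $m$. If $T$ is a branching,
both are $T_j/m$, where $j$ is the branch named by $m'$.

In (2)--(4) we may assume $T\leqslant S$. When $T=\Sel_i{!}m_i.T_i$,
Lemma~\ref{lem:out} then gives $T_i\leqslant S/m_i$.

(2) We show $T/m\leqslant S/m$ by induction on the definition of $T/m$. If $T$ is a
selection, then $T/m=T_j$, where $m_j=\ms l{V_j}$, $m=\ms lV$ and $V_j\preceq V$. Hence
$S/m=S/m_j$, and we are done. If $T$ is a branching, apply the induction hypothesis to
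the premises of \rn{sub-bra}, and then that rule again.

(3) Use induction on $\&\in S$. We may assume that $T$ is a selection. If $S$ is a
branching, Lemma~\ref{lem:out} gives $\&\in T$. Otherwise each $S/m_i$ is a
continuation of $S$, and the induction hypothesis gives $\&\in T_i$.

(4) If $\sigma\ne\epsilon$, then $\&\in S$, so $\&\in T$ by (3). Use induction on the
length of $\sigma$, and within it on $\&\in T$. If $T$ is a branching, \rn{sub-bra}
shows that it accepts the first message, and the outer hypothesis applies to the
continuations. If $T$ is a selection, each $(S/m_i)-\sigma$ is defined by (1), so each
$T_i-\sigma$ is defined by the inner hypothesis.

(5) Carried types are closed, so every type nests them to a finite depth. Suppose
$V\preceq T$, and choose $W\preceq V$ of least depth. By (4), $W-\sigma$ is defined. So
some input in $W$ carries a type $W'\preceq V$, and $W'$ has smaller depth.
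\end{proof}

\paragraph{A relaxed type system.}
The given typings are not quite invariant under substitution and $\equiv$. For example,
$\nil\equiv(\nu ab)\nil$, and the second process has no queues. We therefore prove
safety for a larger judgement $\Vdash$, obtained by three changes.
\begin{itemize}
\item[(a)] Entries $u:\End$ are identified with absent entries, and so never violate
disjointness.
\item[(b)] Subsumption and remainders use $\preceq$.
\item[(c)] Rule \rn{t-new} is available in both calculi. Also, a declaration of
$X\notin\mathrm{dom}\,\Gamma$ may be ignored: $\Gamma\Vdash Q\has\Delta$ implies
$\Gamma\Vdash\Def{X(\tilde x)=P}{Q}\has\Delta$.
\end{itemize}
Every derivation for $\vdash$ is one for $\Vdash$. Consecutive subsumptions merge, so a
derivation ends with a rule for the outermost constructor followed by one \rn{t-sub}.
For parallel composition, choice, restriction and declarations, this \rn{t-sub} can be
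moved into the premises. A queue $ab\qu\ms{l_1}{c_1}\cdots\ms{l_n}{c_n}$ has exactly
the typings obtained by \rn{t-sub} from environments
$c_1:V_1,\dots,c_n:V_n,\ ab:\ms{l_1}{V_1}\cdots\ms{l_n}{V_n}$. We call these facts
\emph{inversion}.

\begin{lemma}\label{lem:proc}
Let $\Gamma\Vdash P\has\Delta$, where $\Gamma$ comes from the enclosing declarations.
\begin{enumerate}
\item The names of a queue entry of $\Delta$ are free in $P$. If $\Delta(u)\ne\End$, then
$u$ has a free occurrence other than as the name of a queue. If $a\in\mathsf{sc}(P)$,
then $\Delta(a)\ne\End$.
\item If $\theta$ substitutes channels for variables and merges no two entries of
$\Delta$, then $\Gamma\Vdash P\theta\has\Delta\theta$.
\item If $P\equiv P'$, then $\Gamma\Vdash P'\has\Delta$.
\item If the derivation and the enclosing declarations are receptive and
$\&\in\Delta(u)$, then $u\in\varphi(P)$.
\end{enumerate}
\end{lemma}
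\begin{proof}
Items (1) and (2) are inductions on the derivation. In every rule, an identifier with
an entry in a premise is either bound by the rule or has an entry in the conclusion.
This gives the claim about $\mathsf{sc}$, and shows that $\theta$ merges no entries in
the premises.

(3) The monoid, choice and commutation axioms follow by inversion. For the scope of a
restriction, (1) places the entries of the bound names in the correct component. For
the scope of a declaration, unused process variables can be added to or removed from
$\Gamma$. The axioms that erase a binder relate processes whose only environment is
$\emptyset$. Their left-hand sides are typable by (c), or by \rn{t-new-async} with
$\End$ at both ends.

(4) Use induction on the derivation. Rule \rn{t-sub} is handled by
Lemma~\ref{lem:types}(3). For \rn{t-var}, receptiveness puts the corresponding
parameter in $\varphi$ of the body, and substitution gives $u\in\varphi(P)$. If the rule
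introduces an input on $u$, or an output or message carrying $u$, then
$u\in\varphi(P)$ by definition. For an output on $u$, note that $\&\in{!}m.T$ implies
$\&\in T$. In all other cases the entry of $u$ occurs unchanged in a premise whose
process contributes to $\varphi(P)$.
\end{proof}

\begin{lemma}[Subject reduction and absence of errors]\label{lem:sr}
Let $\Vdash M\has\emptyset$. If $M\to M'$ by a rule other than an error rule, then
$\Vdash M'\has\emptyset$, and receptiveness is preserved. No error rule applies to $M$,
except possibly \rn{a-orphan} when the derivation is not receptive.
\end{lemma}
\begin{proof}
A reduction is an axiom applied in an evaluation context, up to $\equiv$. By extending
scopes and using Lemma~\ref{lem:proc}(3), we may assume
\[
M=(\nu\tilde a\tilde b)\,\Def{\tilde D}{(N\mid Q)},
\]
where $N$ is the redex without its outer binder, if it has one. By inversion,
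$N\mid Q$ is typed by a \emph{balanced} environment. This means a union of blocks, one
for each restricted pair, of the form
\[
a:T,\ b:\co T\qquad\text{or}\qquad
a:T,\ b:U,\ ba:\sigma,\ ab:\tau\quad\text{with }T-\sigma=\co{U-\tau}.
\]
If $N$ contains a queue between $a$ and $b$, their block has the second form. It is
enough to type the reduct of $N\mid Q$ by a balanced environment.

\emph{Cases \rn{r-choice} and \rn{r-def}.} The environment is unchanged. For a call,
apply Lemma~\ref{lem:proc}(2) to the body typed by \rn{t-def}, and then \rn{t-sub}.

\emph{Case \rn{r-com}.} The output of $\ms lc$ is typed with $c:V$ and
${!}\ms lV.T'\preceq T$. The input is typed with $\Bra_i{?}l_i(V_i).U_i\preceq\co T$. So
$T$ has a branch ${!}\ms l{V'}.T''$ with $V'\preceq V$ and $T'\preceq T''$. Hence $l=l_j$
for some $j$, with $V_j\preceq V'$ and $U_j\preceq\co{T''}$. By Lemma~\ref{lem:proc}(2)
and \rn{t-sub}, the entry $c:V$ passes to the receiver, and the block becomes
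$a:T'',\ b:\co{T''}$.

\emph{Case \rn{r-send}.} The output is typed with $c:V$ and ${!}m.T'\preceq T$, where
$m=\ms lV$. By Lemma~\ref{lem:types}(2), $T'\preceq T/m$. Pass the entry $c:V$ to the
queue, and type the reduct with $a:T/m$ and $ab:\tau\cdot m$. The block is balanced,
since Lemma~\ref{lem:types}(1) gives
\[
(T/m)-\sigma=(T-\sigma)/m=\co{U-\tau}\,/m=\co{U-\tau\cdot m}.
\]

\emph{Case \rn{r-receive}.} The queue is typed with $c:V$ and $\tau=\ms lV\cdot\tau'$.
The input is typed with $\Bra_i{?}l_i(V_i).U_i\preceq U$, so $U$ is a branching. Since
$U-\tau$ is defined, $U$ has a branch ${?}l(V').U'$ with $V'\preceq V$. Hence $l=l_j$ for
some $j$, with $V_j\preceq V'$ and $U_j\preceq U'$. By Lemma~\ref{lem:proc}(2) and
\rn{t-sub}, the entry $c:V$ passes to the receiver, and the reduct is typed with $b:U'$
and $ab:\tau'$. The block is balanced because $U'-\tau'=U-\tau$.

Every instance of \rn{t-def} in the new derivation is a copy of an old one, up to
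renaming, $\equiv$, and substitution for variables other than its parameters. None of
these changes which parameters lie in $\varphi$ of the body. So receptiveness is
preserved.

\smallskip
It remains to exclude the error rules.
\begin{itemize}
\item The process $C[\err]$ has no type.
\item The cases \rn{r-com} and \rn{r-receive} derived $l=l_j$ from the typing alone.
This excludes \rn{mism} and \rn{a-mism}.
\item In \rn{out-out}, \rn{in-in} and \rn{a-in-in}, two selections or two branchings
would be dual.
\item In \rn{new}, Lemma~\ref{lem:proc}(1) gives $T\ne\End$ and $\co T=\End$.
\item In \rn{a-in}, the type $T-\sigma=T$ is a branching. But $U=\End$ by
Lemma~\ref{lem:proc}(1), so $U-\tau$ is $\End$ or undefined.
\item In \rn{a-orphan}, the redex is $(\nu ab)(P\mid ba\qu h)$ with $\sigma\ne\epsilon$,
so $\&\in T$. If the entry $a:T$ belonged to the queue $ba\qu h$, then $\sigma$ would
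contain some $\ms lV$ with $V\preceq T$, contrary to Lemma~\ref{lem:types}(5). So it
belongs to $P$. If the derivation is receptive, Lemma~\ref{lem:proc}(4) gives
$a\in\varphi(P)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ssound} and~\ref{thm:asound}]
Let $T\leqslant S$, $\vdash P\has\{a:T\}$ and $\vdash C[a:S]\has\emptyset$. By
\rn{t-sub}, $\vdash P\has\{a:S\}$. Put this derivation, with $\Gamma$ weakened, in place
of the axiom \rn{t-var} for the hole of $C$. This gives $\Vdash C[P]\has\emptyset$, by a
receptive derivation if the two given ones were receptive. Now apply
Lemma~\ref{lem:sr} along any run of $C[P]$.
\end{proof}

\end{document}
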